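\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Groups of Rigid Varieties Isogenous to a Product of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which finite groups occur as the group of a Beauville manifold of general type, where the dimension is arbitrary and the group may permute the curves. We prove that every non-trivial finite perfect group occurs, except exactly those which map onto $\A_5$ and have order not divisible by $25$. This is an analogue for all perfect groups of the conjecture of Bauer, Catanese and Grunewald on simple groups and Beauville surfaces. We also classify the groups of odd order, the abelian groups, and the groups with abelianization of order prime to $30$ that occur. In particular, a non-trivial group of order prime to $6$ occurs if and only if no non-trivial cyclic Sylow subgroup has a normal complement.
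\end{abstract}

\maketitle

\section{Introduction}

Free quotients of products of curves are projective manifolds whose geometry is governed by a finite group. When the quotient is rigid, no continuous parameters are left, and its existence is a question about the group alone.

\begin{definition}
A \emph{Beauville manifold of general type} is a quotient
\[
X\simeq (C_1\times\ldots\times C_n)/G \qquad\text{with}\qquad H^1(X,\Theta_X)=0,
\]
where the $C_i$ are compact Riemann surfaces of genus at least two and $G$ is a finite group acting freely. The group in the unique minimal realization of $X$ (see Section~\ref{generalities}) is \emph{the group of $X$}. We call a finite group a \emph{higher Beauville group} if it is the group of such a manifold of some dimension.
\end{definition}

The case $n=2$ is that of Beauville surfaces, introduced by Catanese \cite{Cat00}. A central problem about them has been to decide which groups occur. The abelian ones are the groups $\Z_m^2$ with $m>1$ prime to $6$ \cite{Cat00,BCG05}. Bauer, Catanese and Grunewald \cite{BCG06} conjectured that all non-abelian simple groups other than $\A_5$ occur. This was proved up to finitely many exceptions by Garion, Larsen and Lubotzky \cite{GLL12}, and in full by Guralnick and Malle \cite{GM12} and by Fairbairn, Magaard and Parker \cite{FMP13}. The last paper covers all quasisimple groups, and finds one more exception, $\SL_2(5)$.

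Much less is known in higher dimension. Carta and Fairbairn \cite{CF22} studied diagonal actions which are faithful on every curve. Fallucca, Gleissner and Ruhland \cite{FGR25} developed the theory of arbitrary diagonal actions, and listed the groups of order at most $255$ with such an action in dimension three. Recently Ruhland \cite{Ru26} classified the abelian groups of diagonal actions and computed the least dimension for each. He also gave abelian examples that occur only if the curves are permuted. These works suggest the following questions:
\begin{itemize}
\item Does the theorem on simple groups extend to all perfect groups?
\item What is the obstruction behind the exceptions $\A_5$ and $\SL_2(5)$?
\item Can higher Beauville groups be recognized from their Sylow structure?
\end{itemize}
Allowing all actions, diagonal or not, we obtain these answers.

\begin{theorem}\label{THMI}
A non-trivial finite perfect group $G$ fails to be a higher Beauville group if and only if $G$ maps onto $\A_5$ and $25\nmid |G|$. Every other non-trivial finite perfect group is the group of a Beauville manifold of general type in each sufficiently large dimension.
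\end{theorem}

As usual, $O_{p'}(G)$ is the largest normal subgroup of order prime to $p$, and $O^p(G)$ is the subgroup generated by the elements of order prime to $p$.

\begin{theorem}\label{THMII}
A non-trivial group $G$ of odd order is a higher Beauville group if and only if none of the following holds:
\begin{enumerate}
\item Some non-trivial cyclic Sylow subgroup of $G$ has a normal complement.
\item $G$ has a non-trivial cyclic Sylow $p$-subgroup with $p\geq5$, and a normal subgroup of index $3$ outside of which all elements have order $3$.
\item $G$ has a central element $t\notin O^3(G)$ of order $3$ which is a power of every element whose order is a proper multiple of $3$.
\end{enumerate}
\end{theorem}

If $|G|$ is prime to $6$, only (1) remains. By a theorem of Hiller and Sah \cite{HS86}, the higher Beauville groups of such orders are therefore exactly the non-trivial holonomy groups of compact flat manifolds with $b_1=0$. Our method settles three further classes.

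\begin{theorem}\label{THMIII}
Let $G$ be a non-trivial finite group.
\begin{enumerate}
\item If $|G/G'|$ is prime to $30$, then $G$ is a higher Beauville group if and only if no non-trivial cyclic Sylow subgroup has a normal complement and $G/O_{5'}(G)\not\simeq\A_5$.
\item If the largest solvable quotient of $G$ is a higher Beauville group, then $G$ is one if and only if $G/O_{5'}(G)\not\simeq\A_5$.
\item If $G$ is abelian, then it is a higher Beauville group if and only if all of the following hold: no non-trivial Sylow subgroup is cyclic; $G$ contains $\Z_4^2$ if $|G|$ is even; $G$ contains $\Z_8^2$ if it is a $2$-group; and $G$ contains $\Z_9^2$ if it is a $3$-group.
\end{enumerate}
\end{theorem}

The paper is structured as follows. Section~\ref{generalities} collects the geometry of actions that permute the factors. In Section~\ref{grouptheo} we reduce the problem to a property of the single elements of prime order $p$, which we call movability. In Section~\ref{large} we decide it for $p\geq5$ in every finite group. The obstructions come from the spherical and Euclidean triangle groups, and this explains the role of $\A_5$. Section~\ref{small} contains the main work. There we show that in a perfect group the primes $2$ and $3$ give no obstruction. The main theorems are deduced in Section~\ref{proofs}, where we also state what remains open. The classification of finite simple groups enters through \cite{FMP13} and \cite{FLT97}. Our own arguments use no computer calculations.

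\section{Generalities on mixed Beauville manifolds}\label{generalities}

Let $Y=C_1\times\ldots\times C_n$ with $g(C_i)\geq2$. Every automorphism of $Y$ is given by a permutation of the factors together with isomorphisms between them \cite[Lemma 2.4]{FGR25}. For $G\leq\Aut(Y)$, let $G_i$ be the stabilizer of the $i$-th factor. It acts on $C_i$, possibly with a kernel, and the projection $Y\to C_i$ is $G_i$-equivariant. The action is \emph{diagonal} if $G_i=G$ for all $i$, and \emph{mixed} otherwise.

Suppose that $G$ acts freely. The realization $X\simeq Y/G$ is \emph{minimal} if $G$ meets each of the subgroups $\Aut(C_i)\leq\Aut(Y)$ trivially. A minimal realization exists and is unique. See \cite{Cat00} for surfaces, \cite[Theorem 2.8]{FGR25} for diagonal actions and \cite{GR25} in general. Its group can be described intrinsically. If $X=\Delta^n/\Gamma$ and $\Gamma_i$ is the intersection of $\Gamma$ with the $i$-th factor of $\Aut(\Delta)^n$, then the group is $\Gamma/(\Gamma_1\times\ldots\times\Gamma_n)$.

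A curve $C$ with an action of a finite group $H$ is a \emph{triangle curve} for $H$ if $C/H\simeq\mathbb P^1$ and $C\to C/H$ has exactly three branch points.

\begin{lemma}\label{rigid}
If $G$ acts freely on $Y$, then $Y/G$ is a Beauville manifold if and only if each $C_i$ is a triangle curve for $G_i$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $H^1(Y,\Theta_Y)=\bigoplus_i H^1(C_i,\Theta_{C_i})$, and $G$ permutes the summands. Thus
\[
H^1(Y/G,\Theta_{Y/G})=H^1(Y,\Theta_Y)^G\simeq\bigoplus_{i}H^1(C_i,\Theta_{C_i})^{G_i},
\]
where $i$ now runs through representatives of the orbits. A summand on the right vanishes exactly for a triangle curve, cf.\ \cite[Proposition 2.11]{FGR25}.
\end{proof}

Our manifolds come from the standard construction of induced actions. It also underlies the normal forms of mixed actions in dimensions two and three \cite{Cat00,Gl17}.

\begin{remark}\label{induced}
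Let a subgroup $H\leq G$ act on a curve $C$. Then $G$ acts on
\[
Y(H,C):=\{f\colon G\to C \mid f(hx)=h\cdot f(x)\text{ for all }h\in H,\ x\in G\}\simeq C^{[G:H]}
\]
by $(\gamma f)(x)=f(x\gamma)$, and permutes the factors transitively. The stabilizer of the factor $f\mapsto f(1)$ is $H$, and it acts on this factor in the given way. In particular, an element of $H$ without fixed points on $C$ has none on $Y(H,C)$.
\end{remark}

\section{Group theoretical description of higher Beauville groups}\label{grouptheo}

From now on all groups are finite. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $\Phi(G)$ is the Frattini subgroup. For standard facts of group theory we refer to \cite{KS04}.

A \emph{generating triple} of a group $Q$ is a triple $S=[a,b,c]$ with $abc=1$ and $Q=\gen{a,b}$. We allow trivial entries. Its \emph{type} is $[\ord(a),\ord(b),\ord(c)]$, and it is \emph{hyperbolic} if the reciprocals of these orders have sum less than $1$. We say that $S$ \emph{avoids} $t\in Q$ if $t$ is not conjugate to a power of $a$, $b$ or $c$. By Riemann's existence theorem, the triangle curves of genus at least two with a faithful $Q$-action are those defined by hyperbolic generating triples. The avoided elements are the ones without fixed points, see \cite[Section 3]{FGR25}.

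\begin{definition}
An element $t\in G$ of prime order is \emph{movable in $G$} if there are a subgroup $H\leq G$ containing $t$, an epimorphism $\varphi\colon H\to Q$, and a hyperbolic generating triple of $Q$ which avoids $\varphi(t)$.
\end{definition}

\begin{proposition}\label{criterion}
A non-trivial group $G$ is a higher Beauville group if and only if all its elements of prime order are movable.
\end{proposition}

\begin{proof}
Let $Y/G$ be a Beauville manifold of general type and let $t\in G$ have prime order $p$. Then $Y$ is $t$-equivariantly the product of the subproducts given by the cycles of $t$ on the factors. A cycle of length $p$ has the fixed points $(z,tz,\ldots,t^{p-1}z)$. Since $t$ has no fixed point on $Y$, there is an $i$ such that $t\in G_i$ and $t$ has no fixed point on $C_i$. By Lemma~\ref{rigid}, $t$ is movable.

Conversely, choose for every $t$ of prime order a subgroup $H_t\ni t$ and a triangle curve $C_t$ for $H_t$, of genus at least two, on which $t$ has no fixed point. By Remark~\ref{induced}, $G$ acts freely on $Y_0=\prod_t Y(H_t,C_t)$. By Lemma~\ref{rigid}, $(Y_0\times Y_0)/G$ is a Beauville manifold. This realization is minimal, because an element acting on a single curve only is the identity on one of the two copies of $Y_0$.
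\end{proof}

\begin{remark}
The following observations will be used without further mention.
\begin{enumerate}
\item Movability depends only on the conjugacy class of $\gen t$.
\item If $t\in H\leq G$ and the image of $t$ in a quotient of $H$ is non-trivial and movable, then $t$ is movable in $G$.
\item A generating triple avoids $t$ if its image in some quotient avoids the image of $t$.
\item By the structure of the spherical and Euclidean triangle groups, a non-hyperbolic triple generates $\A_5$ or a solvable group. If all entries have order at most $3$, the group is solvable.
\end{enumerate}
\end{remark}

Many elements are moved by a triple of the form
\[
S(x,t):=[\,x,\ xt,\ (x^2t)^{-1}\,],
\]
which generates $\gen{x,t}$.

\begin{lemma}\label{basic}
Let $t\in G$ have prime order $p$ and let $x\in G$. Then $t$ is movable in each of the following cases:
\begin{enumerate}
\item $p$ is odd, $\gen{x,t}$ maps onto $\Z_p^2$, and $x^3\neq1$.
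\item $p=2$, $\gen{x,t}$ maps onto $\Z_4\times\Z_2$, and $x^4\neq1$.
\item $p\in\{2,3\}$, and $x$ has order prime to $6$, normalizes a $p$-subgroup containing $t$, and does not commute with $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), the given quotient is the direct product of the images of $\gen x$ and $\gen t$. There $S(x,t)$ avoids $t$ and has type $[p,p,p]$ or $[4,4,2]$, respectively. The orders of the entries in $G$ are multiples of these. The condition on $x$ therefore makes $S(x,t)$ hyperbolic.

In (3), the normal closure $U$ of $t$ in $\gen{x,t}$ is a $p$-group, and $x$ acts non-trivially on $U/\Phi(U)$. By Maschke's theorem, $U$ has a quotient $V$ which is a non-trivial irreducible $\F_p\gen x$-module. The image of $t$ in $V$ is non-zero. Neither $x$ nor $x^2$ fixes a non-zero vector of $V$. Hence in $V\rtimes\gen x$ the elements $xt$ and $x^2t$ are conjugate to $x$ and $x^2$. So $S(x,t)$ has type $[m,m,m]$ in this group, where $m=\ord(x)\geq5$ is prime to $p$.
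\end{proof}

\begin{lemma}\label{simple}
In a quasisimple group all elements of prime order are movable, except possibly those of order $5$ in $\A_5$ and $\SL_2(5)$. The elements of order $5$ in $\mathfrak S_5$ are movable. Moreover, $\SL_2(5)$ has a generating triple of type $[5,5,3]$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{FMP13}, every quasisimple group other than $\A_5$ and $\SL_2(5)$ has two hyperbolic generating triples such that each non-trivial element is avoided by one of them.

The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\r&1\end{smallmatrix}\right)$ generate $\SL_2(5)$ for $r\neq0$, and their product has trace $2+r$. For $r=2$ and $r=1$ we obtain triples of type $[5,5,3]$ and $[5,5,10]$. The latter has type $[5,5,5]$ in $\A_5$. This settles the orders $2$ and $3$ in both groups.

Finally, $(1\,2\,3\,4)$ and $(3\,4\,5)$ generate $\mathfrak S_5$, and their product is an odd permutation. This gives a generating triple of $5'$-elements, which is necessarily hyperbolic.
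\end{proof}

\section{The elements of order $p\geq5$}\label{large}

In this section $p\geq5$ is a prime divisor of $|G|$, and $\overline G:=G/O_{p'}(G)$. We begin with a well known description of $\overline G$.

\begin{lemma}\label{cyclic}
Suppose that the Sylow $p$-subgroups of $G$ are cyclic. Then either $\overline G$ is almost simple with socle of order divisible by $p$, or $\overline G=\Z_{p^k}\rtimes\Z_e$, where $e\mid p-1$ and no non-trivial element of $\Z_e$ fixes a non-trivial element of $\Z_{p^k}$.
\end{lemma}

\begin{proof}
All subgroups of order $p$ are conjugate, so they lie in every non-trivial normal subgroup of $\overline G$. Hence $\overline G$ has a unique minimal normal subgroup $N$. If $N$ is non-abelian, it is simple and has trivial centralizer. Otherwise $N\simeq\Z_p$. A $p'$-automorphism of a cyclic $p$-group which is trivial on the subgroup of order $p$ is trivial. So $C_{\overline G}(N)$ has a normal $p$-complement by Burnside's transfer theorem. This complement is normal in $\overline G$ and thus trivial. Therefore $C_{\overline G}(N)=\Z_{p^k}$, and the claim follows.
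\end{proof}

\begin{theorem}\label{largeprimes}
All elements of order $p$ are movable in $G$, unless one of the following holds, in which case none of them is.
\begin{enumerate}
\item[\rm(S)] $\overline G$ is cyclic, dihedral or isomorphic to $\A_5$.
\item[\rm(E)] $\overline G=\Z_{p^k}\rtimes\Z_e$ with $e\in\{3,4\}$, and every element of $G$ with non-trivial image in $\Z_e$ has the same order as this image.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t$ have order $p$ and let $P\ni t$ be a Sylow $p$-subgroup. Suppose that $P$ is not cyclic. Then it has more than one subgroup of order $p$, and so $t$ lies in a subgroup $\Z_p^2$. Indeed, if $t$ is central in $P$ we adjoin any other subgroup of order $p$, and otherwise a central one. Lemma~\ref{basic}(1) shows that $t$ is movable. Both (S) and (E) force $P$ to be cyclic, so we assume this from now on.

Suppose first that neither (S) nor (E) holds. If $\overline G$ is almost simple, then $\overline G=\mathfrak S_5$ or its socle is not $\A_5$, and Lemma~\ref{simple} applies. Otherwise $\overline G=\Z_{p^k}\rtimes\Z_e$ is a Frobenius group with $e\geq3$. Let $i,j\in\Z_e$ be such that $i$, $j$ and $i+j$ are non-zero, and let $x\in G$ be any element with image $i$. Choose $w\in G$ with image $j$ such that $x$ and $w$ do not commute in $\overline G$. Then $\gen{x,w}$ has order divisible by $p$, so it contains a conjugate of $t$. The triple $[x,w,(xw)^{-1}]$ consists of $p'$-elements, and it remains to make it hyperbolic.

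For $e\geq5$ we take $i=j=1$. For $e\in\{3,4\}$, the failure of (E) provides an $x$ whose order exceeds that of its image $i\neq0$. For a suitable $j$ the image of the triple in $\Z_e$ has type $[3,3,3]$ or, up to order, $[2,4,4]$. The triple itself is then hyperbolic.

Now suppose that (S) or (E) holds and that $t$ is movable by means of $\varphi\colon H\to Q$ and a triple $S$. The Sylow $p$-subgroups of $H$ and $Q$ are cyclic. Hence $\ker\varphi$ is a $p'$-group and $S$ consists of $p'$-elements. The image $\overline H\leq\overline G$ of $H$ has order divisible by $p$. So it is $\A_5$ or a group $\Z_{p^l}\rtimes\Z_f$ with faithful action, where $f\leq2$ in case (S). In particular $O_{p'}(\overline H)=1$, and $H\to\overline H$ factors through $Q$.

Thus $S$ maps to a generating triple of $\overline H$ consisting of $p'$-elements. This excludes $\overline H=\A_5$, where these elements have order at most $3$. No entry becomes trivial, since otherwise $\overline H$ would be a cyclic $p'$-group. All three entries therefore have non-trivial image in $\Z_f$, which forces $f\geq3$. We are thus in case (E), and $S$ has the same type as its image in $\Z_3$ or $\Z_4$. This type is not hyperbolic, a contradiction.
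\end{proof}

\section{The elements of order two and three}\label{small}

Throughout this section $p\in\{2,3\}$. A subgroup $\Z_p^2$ no longer suffices to move an element. For example, every generating triple of $\Z_2^2$ contains all three involutions. Our goal is the following.

\begin{theorem}\label{smallprimes}
Suppose that $|G/G'|$ is prime to $6$, and also to $5$ if $p=2$. Then every element of order $p$ is movable in $G$.
\end{theorem}

The hard case is that of a central element, for which we need three lemmas. We freely use the rules of coprime action \cite[Chapter 8]{KS04}. If a $p'$-element $y$ acts on a $p$-group $P$, then $[P,y]=[[P,y],y]$ is normal in $P$ and $P=[P,y]\,C_P(y)$. This product is direct if $P$ is abelian. The fixed points of $y$ in a quotient of $P$ are the images of those in $P$.

The first lemma lifts triples of $p'$-elements through Frattini extensions. The idea that only central chief factors obstruct such a lift is familiar from the theory of modular towers, see \cite{FK97}, and also \cite{Se90} for the central obstruction.

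\begin{lemma}\label{lift}
Let $B\leq\Phi(G)$ be a normal $p$-subgroup of $G$ with $B=[B,G]$. Let $y$ be a $p'$-element whose conjugates generate $G$ and which fixes no non-trivial element of $[B,y]$. Then every generating triple of $G/B$ consisting of $p'$-elements lifts to a generating triple of $G$ consisting of $p'$-elements.
\end{lemma}

\begin{proof}
Suppose first that $B$ is abelian. Lift the three entries to $p'$-elements $a,b,c$. Then $G=\gen{a,b}$ and $[B,a][B,b]=[B,G]=B$. For $u,w\in B$ we have
\begin{equation}\label{product}
a^ub^w=ab\,[a,u]^b\,[b,w].
\end{equation}
These elements fill the coset $ab\,([B,a][B,b])^b=abB$, which contains $c^{-1}$. This gives the required lift.

In general we use induction on the derived length of $B$. It suffices to show that $B'$ satisfies the hypotheses as well, that is, $B'=[B',G]$. Put $R=[B,y]$. The element $y$, and hence all of $G$, acts trivially on $B$ modulo the normal closure of $R$ in $G$. So the conjugates of $R$ generate $B$. Now compute modulo $[B',G]$. Then $B'$ is central, while $y$ has no non-trivial fixed point in $R$. Therefore $[R,B]\leq R\cap B'=1$. So $R$ and all its conjugates are central in $B$, and $B'=1$ in this quotient.
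\end{proof}

\begin{lemma}\label{coprime}
Let $G=P\rtimes\gen y$, where $P$ is a $p$-group and $\ord(y)$ is prime to $6$. Let $t\in[P,y]$ have order $p$ and be central in $G$. Suppose that $C_P(y)$ is cyclic, or that it is a generalized quaternion group and $5\nmid\ord(y)$. Then $t$ is movable in $G$.
\end{lemma}

\begin{proof}
Take a counterexample of least order and put $C=C_P(y)$. Every non-trivial subgroup of $C$ contains $t$. The hypotheses pass to the quotients of $G$ in which $t$ survives, and to the $y$-invariant subgroups $P_1\leq P$ with $t\in[P_1,y]$. Hence:
\begin{itemize}
\item every non-trivial normal subgroup of $G$ contains $t$;
\item $t\notin[P_1,y]$ for every proper $y$-invariant subgroup $P_1<P$.
\end{itemize}
In particular $P=[P,y]$. So the conjugates of $y$ generate $G$, and $C\leq P'$. We also note that a non-trivial irreducible $\F_p\gen y$-module has dimension at least $3$, because $\GL_2(p)$ is a $\{2,3\}$-group.

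\medskip
\noindent{\bf Step 1.} The module $P/\Phi(P)$ is irreducible.

Assume otherwise. Let $Z=Z(P)$. The normal subgroup $[Z,y]$ does not contain $t$, so it is trivial. Thus $Z\leq C$ and $Z\neq P$. Let $M/Z$ be a minimal normal subgroup of $G/Z$ inside $P/Z$. Then $[M,P]\leq Z$, and $M/Z$ is an irreducible $\F_p\gen y$-module. The group $W=[M,y]$ is non-trivial, since otherwise all conjugates of $y$ would centralize $M$. Hence $M=WZ$.

If $t\in W$, then $P=W=M$. As $Z\leq\Phi(P)$, the module $P/\Phi(P)$ is then irreducible. So $t\notin W$, which gives $M=W\times Z$ and shows that $W$ is not normal in $G$. Consequently $[W,P]=\gen t$, and commutators identify $P/C_P(W)$ with the dual module $W^*$.

By our assumption and Maschke's theorem, $P$ is generated by $[P_1,y]$ and $[P_2,y]$ for two proper $y$-invariant subgroups $P_1,P_2$. One of these two groups, say $R$, does not centralize $W$. We have $R=[R,y]$ and $t\notin R$, whereas $t\in\gen{W,R}$. It follows that $P=\gen{W,R}$. Now $C_R(W)$ is normalized by $W$, $R$ and $y$, and it does not contain $t$, so it is trivial. Thus $R\simeq W^*$, and the commutator pairing $W\times R\to\gen t$ is perfect.

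Let $1\neq r\in R$. Since $R$ is irreducible of dimension at least $3$, the vectors $r^{y^{-1}},r,r^y$ are linearly independent. Choose $w\in W$ with
\[
[w,r^{y^{-1}}]=[w,r]=1\qquad\text{and}\qquad[w,r^y]=t.
\]
Then $u=wr$ has order $p$ and $[u,u^y]=t$. As $y$ has no non-trivial fixed point in $P/\gen t$, the element $yu$ is conjugate to $yt^i$ for some $i$. After replacing $u$ by $ut^{-i}$, it is conjugate to $y$. The triple $[y,u,(yu)^{-1}]$ then has the hyperbolic type $[m,p,m]$ with $m=\ord(y)\geq5$. It generates a group containing $t$, and it avoids $t$ because $u$ is not central. This is a contradiction.

\medskip
\noindent{\bf Step 2.} Construction of a triple of $p'$-elements.

Put $A=\Phi(P)$, $V=P/A$ and $B=[A,G]$. Then $B\leq\Phi(G)$. The group $B$ is the normal closure of $[A,y]=[[A,y],y]$, so $B=[B,G]$. Since $t\notin[A,y]$, we have $C\cap[B,y]=1$. By Lemma~\ref{lift}, it is enough to find a generating triple of $G/B$ whose entries are conjugate to $y$, $y$ and $y^{-2}$. A lift by $p'$-elements will be hyperbolic and avoid $t$.

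So we compute modulo $B$. Now $A$ is central, so it is a quotient of $C$ and equals $P'$. The commutator is an alternating bilinear map $V\times V\to A$ whose values generate $A$. Hence $A\simeq\Z_p^d$, where $d\leq1$ if $C$ is cyclic and $d\leq2$ otherwise.

We claim that $\dim V>2d$. This is clear for $d\leq1$. If $d=2$, then $p=2$ and $5\nmid\ord(y)$. The irreducible module $V$ carries a non-zero invariant alternating form, so its dimension is even. It is not $4$, since $\ord(y)$ is prime to $2^4-1$. Thus $\dim V\geq6$.

For $w\in P$ put $s=[y,w]$. Then
\[
[y^2,w]=s^ys\qquad\text{and}\qquad[y,w^yw]=s\,(s^y)^w=s^ys\cdot[s,s^y]\,[s^y,w].
\]
The class of $s$ in $V$ depends linearly on that of $w$. So $w\mapsto[s,s^y][s^y,w]$ is a system of $d$ quadratic forms on $V$. By the Chevalley--Warning theorem it has a zero $w\notin A$. For this $w$ put $u:=[y^2,w]=[y,w^yw]$. Then $yu$ is conjugate to $y$, and $y^2u$ is conjugate to $y^2$. Moreover $u\notin A$, since $y^2$ fixes no non-zero vector of $V$. As $V$ is irreducible, $S(y,u)$ generates $G/B$, and it is the triple we were looking for.
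\end{proof}

\begin{lemma}\label{unique}
Let $t\in Z(G)$ have order $p$ and not be movable. Let $y\neq1$ be a $p'$-element. If $p=2$, assume that $y$ acts non-trivially on an elementary abelian normal $2$-subgroup $M$ of $G$. Then $\gen t$ is the only subgroup of order $p$ in $C_G(y)$.
\end{lemma}

\begin{proof}
Suppose that $s\in C_G(y)\setminus\gen t$ has order $p$. For $p=3$ apply Lemma~\ref{basic}(1) with $x=ys$.

For $p=2$, the involution $s$ fixes some $1\neq u\in[M,y]$. The element $yu$ is conjugate to $y$ and commutes with $s$. Hence the triple
\[
[\,ys,\ ut,\ (yu\cdot st)^{-1}\,]
\]
has the hyperbolic type $[2m,2,2m]$ with $m=\ord(y)\geq3$. The involutions among the powers of its entries are $s$, $ut$ and $st$. So it generates a group containing $t$, and it avoids $t$. This is a contradiction.
\end{proof}

We also use two classification results. Let $L\neq1$ be a perfect group with a faithful irreducible module $V$ over a finite field.
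\begin{itemize}
\item If no non-trivial element of $L$ fixes a non-zero vector, then $L\simeq\SL_2(5)$. This is a theorem of Zassenhaus, see \cite[Theorem 18.6]{Pa68}.
\item Suppose that the characteristic is $2$ and no non-trivial element of odd order fixes a non-zero vector. Then $L$ is $\SL_2(2^k)$ with $k\geq2$, or $\Sz(2^k)$ with $k\geq3$ odd, or a direct product of one group of each kind. See \cite{FLT97}, and also \cite{GW92}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{smallprimes}]
Let $G$ be a counterexample of least order, with an element $t$ of order $p$ that is not movable. Then every non-trivial normal subgroup contains $t$, and no proper perfect subgroup does. Since $\{2,3\}$-groups are solvable, $G$ is generated by its elements of order prime to $6$.

\medskip
\noindent{\bf Step 1.} Reduction to a non-split module.

A minimal normal subgroup contains $t$, so it is abelian by Lemma~\ref{simple}. By Lemma~\ref{basic}(3), $t$ is central. Hence $Z(G)$ is a cyclic $p$-group, and $G$ is not abelian. Let $M$ be minimal among the non-central normal subgroups of $G$, and put $Z=M\cap Z(G)$. Then $V=M/Z$ is a chief factor.

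If $V$ is non-abelian, then $M=M'$ is a central product of quasisimple groups whose centers generate $Z$. One of them contains $t$, contrary to Lemma~\ref{simple}. So $M$ is nilpotent, and therefore a $p$-group. Put
\[
K=C_G(V)\qquad\text{and}\qquad L=G/K.
\]
The $p'$-elements of $K$ centralize $M$. Hence there is an element $y\notin K$ of order prime to $6$.

If $M$ is non-abelian, then $Z=Z(M)$, and the commutator is a non-degenerate invariant form $V\times V\to\gen t$. It remains non-degenerate on $[V,y]$. So $P=[M,y]$ contains $t$, and $C_P(y)\leq Z$ is cyclic. This contradicts Lemma~\ref{coprime}. Thus $M$ is abelian. As $y$ acts non-trivially on its elements of order $p$, minimality shows that $M$ is elementary abelian and $Z=\gen t$.

Let $\Lambda$ be the set of complements of $\gen t$ in $M$. It is an affine space over $V^*$, on which $G$ acts without a fixed point. Every $p'$-element $y\notin K$ has the following two properties.
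\begin{enumerate}[(a)]
\item The only subgroup of order $p$ in $C_G(y)$ is $\gen t$. So the $p$-subgroups of $C_G(y)$ are cyclic or generalized quaternion, $y$ fixes no non-zero vector of $V$, and $W_y:=[M,y]$ is the unique fixed point of $y$ in $\Lambda$.
\item If $y$ normalizes a $p$-subgroup $P\geq M$ which does not fix $W_y$, then $t\in[P,y]$.
\end{enumerate}
Property (a) is Lemma~\ref{unique}. For (b), note that $C_P(y)$ fixes $W_y$, so $[P,y]$ does not. Hence $[P,y]$ contains $W_y$ and a different conjugate of it, and these generate $M$.

\medskip
\noindent{\bf Step 2.} The group $G$ is perfect.

The last term of the derived series is trivial or contains $t$. So $G$ is solvable or perfect. Suppose that it is solvable. Then $L$ has a quotient of prime order $q$, where $q\geq5$, and $q\geq7$ if $p=2$. Let $P$ be a Sylow $p$-subgroup of $K$. By the Frattini argument it is normalized by a $q$-element $y\notin K$. By (a), (b) and Lemma~\ref{coprime}, $P$ fixes $W_y$. As $P$ acts trivially on $V$, it centralizes $M$. Thus $K$ centralizes $M$, and $L$ acts on $M$.

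A minimal normal subgroup $N$ of $L$ is a $p'$-group, since $V$ is faithful and irreducible. Then $[M,N]$ is a non-trivial normal subgroup of $G$ not containing $t$, a contradiction.

\medskip
\noindent{\bf Step 3.} We have $p=2$.

Suppose that $p=3$. The $3'$-elements of $K$ centralize the non-cyclic group $M$, so $K$ is a $3$-group by Lemma~\ref{unique}. By the odd order theorem $G$ has an involution $y$. By (a) it acts on $V$ as $-1$, so $K\gen y$ is normal and $G=K\,C_G(y)$. The Sylow $3$-subgroups of $C_G(y)$ are cyclic and contain the central element $t$. By Burnside's transfer theorem, $C_G(y)$ has a normal $3$-complement. Its perfect quotient $L$ is therefore a $3'$-group. On the other hand, (a) and the theorem of Zassenhaus now give $L\simeq\SL_2(5)$, which is absurd.

\medskip
\noindent{\bf Step 4.} We have $L\simeq\A_5$.

By (a), $L$ is one of the groups in the second classification result above. Let $P$ be a Sylow $2$-subgroup of $G$. It has no fixed point in $\Lambda$. Otherwise there would be a $P$-invariant projection $M\to\gen t$, and the sum of its translates over $G/P$ would be a $G$-invariant one.

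For $k\geq3$ with $k\neq4$, the number $2^k-1$ has a prime divisor $q\geq7$. This follows from Zsigmondy's theorem, and for $k=6$ we take $q=7$. The Sylow $2$-normalizers of $\SL_2(2^k)$ and $\Sz(2^k)$ have order divisible by $2^k-1$. So unless $L$ is $\SL_2(4)$ or $\SL_2(16)$, the group $P$ is normalized by a $q$-element $y\notin K$ with $q\geq7$. This contradicts (a), (b) and Lemma~\ref{coprime}.

Suppose that $L=\SL_2(16)$. Let $G_0<G$ be the preimage of the maximal subgroup $\SL_2(4)$, and let $H$ be the last term of its derived series. Then $H$ contains an element $y\notin K$ of odd order. If $H$ does not fix $W_y$, then $[M,H]=M$, and $MH$ is a proper perfect subgroup containing $t$. So $W_y$ is the unique fixed point of $H$, and it is fixed by $G_0$. A Sylow $3$-subgroup $T$ of $G_0$ is also one of $G$, and $T\not\leq K$. By (a), $W_y$ is the unique fixed point of $T$, so it is fixed by $N_G(T)$. The image of $N_G(T)$ in $L$ is dihedral of order $30$ and does not lie in $\SL_2(4)$. Hence $G=\gen{G_0,N_G(T)}$ fixes $W_y$, a contradiction.

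Thus $L\simeq\SL_2(4)\simeq\A_5$. This group has two non-trivial irreducible modules over $\F_2$: the natural module $\F_4^2$ and the $4$-dimensional summand of the permutation module $\F_2^5$. Elements of order $5$ have no non-zero fixed vector in either of them, while elements of order $3$ have one in the second. So $V$ is the natural module. Recall that it is self-dual and that $|H^1(\A_5,V)|=4$.

\medskip
\noindent{\bf Step 5.} Reduction to a split or a Frattini extension.

The group $G/C_G(M)$ acts faithfully on $\Lambda$, as a subgroup of $V^*\rtimes L$ mapping onto $L$. It is thus a complement of $V^*$ or the whole group. Since $H^1(L,V^*)\neq0$, it contains in both cases a complement $L_1\simeq\A_5$ without a fixed point in $\Lambda$.

Let $H\leq G$ be minimal with image $L_1$, and put $Q=C_H(M)$. Then $Q\leq\Phi(H)$ is nilpotent, $H$ is perfect, and $[M,H]=M$. So $MH$ is perfect, which gives $G=MH$. It follows that $Q$ is normal in $G$, and so it is a $2$-group. If $Q=1$, then $G=M\rtimes H$ with $H\simeq\A_5$. If $Q\neq1$, then $t\in H$ and $G=H$.

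\medskip
\noindent{\bf Step 6.} The split case $G=M\rtimes\A_5$.

Let $[a,b,c]$ be a generating triple of $\A_5$ of type $[5,5,3]$, given by Lemma~\ref{simple}. By (a), each entry has $16$ conjugates under $M$. By \eqref{product}, the $256$ pairs of conjugates of $a$ and $b$ have their products equally distributed over the $32$ elements of $abM$. Thus $[a,b,c]$ has $8\cdot16=128$ lifts to triples of type $[5,5,3]$ with product $1$.

Such a lift is hyperbolic and has entries of odd order, so the group it generates does not contain $t$. The intersection of this group with $M$ is normal in $G$, hence trivial. So each lift generates a complement of $M$, and different lifts generate different complements. A complement is perfect, and is therefore determined by its image in $G/\gen t=V\rtimes\A_5$. But $V$ has only $|V|\cdot|H^1(\A_5,V)|=64$ complements in this group, a contradiction.

\medskip
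\noindent{\bf Step 7.} The Frattini case $1\neq Q\leq\Phi(G)$ and $G/Q\simeq\A_5$.

Let $Q/Q_1$ be a chief factor of $G$. The extension $G/Q_1$ of $\A_5$ does not split. Suppose that $Q/Q_1$ is a non-trivial module. Elements of order $5$ have no non-zero fixed vector in it, so a Sylow $5$-normalizer of $G/Q_1$ is dihedral of order $10$. Hence the involutions of $\A_5$ lift to involutions. Lift the first two entries of a generating triple of type $[2,3,5]$ to elements of order $2$ and $3$. The fifth power of their product is a fixed vector of this product, so it is trivial. The two elements thus generate a complement $\A_5$, which is impossible.

Therefore $|Q/Q_1|=2$ and $G/Q_1\simeq\SL_2(5)$. This group has trivial Schur multiplier and $G$ is perfect, so $Q_1=[Q_1,G]$.

Let $y\in G$ have order $5$. Its conjugates generate $G$. By (a), $C=C_Q(y)$ is cyclic or generalized quaternion, and $C_1=C\cap Q_1$ has index $2$ in $C$. We claim that $C_1$ is cyclic. A Sylow $5$-normalizer of $\SL_2(5)$ contains an element of order $4$. Hence there is a $2$-element $x\in N_G(\gen y)$ with $x^2\in Q\setminus Q_1$. As $[x^2,y]\in Q\cap\gen y=1$, we have $C=C_1\gen{x^2}$. If $C_1$ is not cyclic, then $x$ acts on $C_1/\Phi(C_1)\simeq\Z_2^2$ with order at most $2$, so $x^2$ acts trivially. Then $C/\Phi(C_1)$ is abelian of order $8$. A generalized quaternion group has no such quotient, and the claim follows.

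If $t\in[Q_1,y]$, then $t$ is movable by Lemma~\ref{coprime}. Otherwise $y$ fixes no non-trivial element of $[Q_1,y]$, by (a). In this case Lemma~\ref{lift} lifts the triple of type $[5,5,3]$ from $\SL_2(5)$ to a generating triple of $G$ with entries of odd order. Again $t$ is movable, and this is the final contradiction.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

By Proposition~\ref{criterion}, we have to decide in each case whether all elements of prime order are movable. Note that for $p$ dividing $|G|$, the group $G/O_{p'}(G)$ is cyclic if and only if a Sylow $p$-subgroup is cyclic and has a normal complement.

\begin{proof}[Proof of Theorem \ref{THMI} and Theorem \ref{THMIII}(1), (2)]
Let $|G/G'|$ be prime to $30$. The elements of order $2$ and $3$ are movable by Theorem~\ref{smallprimes}. In Theorem~\ref{largeprimes}, neither the dihedral case nor (E) can occur, since $G$ has no quotient of order $2$ or $3$. This proves Theorem~\ref{THMIII}(1).

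If $G$ is perfect, the cyclic case cannot occur either. The only obstruction left is $G/O_{5'}(G)\simeq\A_5$, which says that $G$ maps onto $\A_5$ and $25\nmid|G|$. By Lemma~\ref{simple}, a simple quotient of $G$ has a hyperbolic generating triple. So there is a triangle curve $C$ for $G$ of genus at least two. If $Y/G$ is a minimal realization of a Beauville manifold, then so is $(Y\times C^m)/G$ for every $m\geq0$. This proves Theorem~\ref{THMI}.

For Theorem~\ref{THMIII}(2), let $D$ be the last term of the derived series of $G$. The elements of prime order outside $D$ are movable, because their images in $G/D$ are. Those of order $2$ or $3$ in $D$ are movable by Theorem~\ref{smallprimes}. If $D$ has an element of order $p\geq5$, then $G/O_{p'}(G)$ is not solvable, and Theorem~\ref{largeprimes} leaves only the obstruction $\A_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMII}]
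The group $G$ is solvable by the odd order theorem.

\medskip
\noindent{\bf Step 1.} The primes $p\geq5$.

Condition (S) for $p$ is condition (1) for $p$, and (E) implies (2). Conversely, assume (2), with normal subgroup $N$. By Lemma~\ref{cyclic}, $G/O_{p'}(G)=\Z_{p^k}\rtimes\Z_e$. Since $G$ is generated by elements of order $3$, we have $e=3$. Suppose that some $x\notin N$ has trivial image in $\Z_e$. Then $x\in O_{p'}(G)$. For $t$ of order $p$, the element $xt\notin N$ then has order divisible by $p$, which is impossible. So $N$ is the kernel of $G\to\Z_e$, and (E) holds. By Theorem~\ref{largeprimes}, it remains to treat the elements of order $3$.

If the Sylow $3$-subgroups are cyclic and non-trivial, they have a normal complement by Burnside's transfer theorem, so (1) holds. In a quotient of a subgroup of $G$ of order divisible by $3$, every generating triple then has an entry of order divisible by $3$, and all subgroups of order $3$ are conjugate. So no element of order $3$ is movable. From now on we assume that the Sylow $3$-subgroups are not cyclic.

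\medskip
\noindent{\bf Step 2.} If an element $t$ of order $3$ is not movable, then (3) holds.

As in the proof of Theorem~\ref{largeprimes}, $t$ lies in a subgroup $A\simeq\Z_3^2$. Let $W=N_1/N_2$ be a chief factor of $G$ of order prime to $3$, and suppose that $[W,t]\neq1$. Since $A$ is not cyclic, some $1\neq a\in A$ fixes some $1\neq w\in[W,t]$. Here $a\notin\gen t$. Then Lemma~\ref{basic}(1) applies to $x=aw$ in $G/N_2$, a contradiction.

So for each prime $q\neq3$, the element $t$ centralizes all $q$-chief factors. The intersection of their centralizers is the largest normal $q$-nilpotent subgroup of $G$. Hence $t\in O_{q'}(G)$ for all $q\neq3$, and $t$ lies in a normal $3$-subgroup. By Lemma~\ref{basic}(3), $t$ commutes with all $3'$-elements. By Theorem~\ref{smallprimes}, applied to $O^3(G)$, we have $t\notin O^3(G)$.

Let the order of $x$ be a proper multiple of $3$, and let $x_3$ and $x'$ be its $3$-part and $3'$-part. Then $\gen{x,t}=\gen{x_3,t}\times\gen{x'}$, and the first factor is a $3$-group. By Lemma~\ref{basic}(1) this factor is cyclic, so $t\in\gen x$.

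If such an $x$ exists, we apply this to all its conjugates and see that $\gen t$ is normal. As $|G|$ is odd, $t$ is central and (3) holds. If no such $x$ exists, then $G$ has no non-trivial $3'$-element, because it would commute with $t$. So $G$ has exponent $3$, and (3) holds for any central element of order $3$.

\medskip
\noindent{\bf Step 3.} An element $t$ as in (3) is not movable.

Suppose that $t$ is movable by means of $\varphi\colon H\to Q$ and a triple $S$. Put $s=\varphi(t)$ and $E=O^3(Q)$. The element $s$ is central, and it is a power of every element of $Q$ whose order is a proper multiple of $3$. So each entry of $S$ has order $3$ or order prime to $3$.

Since $t\notin O^3(G)$, no element of $O^3(G)$ has order a proper multiple of $3$. The same then holds for $E=\varphi(O^3(H))$. If $s\in E$, it follows that $E$ has no non-trivial $3'$-element, so $E=1$, which is absurd. Thus $s\notin E$.

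If $Q/E$ is not cyclic, all entries of $S$ lie outside $E$, and $S$ has type $[3,3,3]$. If $Q/E$ is cyclic, it has order $3$ and $Q=E\times\gen s$. Two entries of $S$ lie outside $E$. They have order $3$ and generate $Q$. So $E$ is generated both by $3$-elements and by $3'$-elements. It is therefore perfect, hence trivial, and $|Q|=3$. In neither case is $S$ hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMIII}(3)]
For $p\geq5$ we use Theorem~\ref{largeprimes}. Let $t$ have order $p\in\{2,3\}$, and put $m=4$ if $p=2$ and $m=3$ if $p=3$. We claim that $t$ is movable if and only if $t\notin\gen x$ for some $x$ whose order is a proper multiple of $m$. This condition is sufficient by Lemma~\ref{basic}.

For the converse, let $S$ be a hyperbolic generating triple of an abelian group $Q$ which avoids the image of $t$. It is enough to find an entry whose order is a proper multiple of $m$, since we may take for $x$ any preimage of it. The Sylow $p$-subgroup of $Q$ is neither cyclic nor $\Z_2^2$, as otherwise no element of order $p$ would be avoided. For $p=3$, all three orders are thus divisible by $3$, and they are not all equal to $3$. For $p=2$, at least two of the orders are divisible by $4$. If both equal $4$, then $S$ has type $[4,4,4]$. The squares of its entries are then the three involutions of $Q$, a contradiction. This proves the claim.

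So all elements of order $p$ are movable if and only if two different subgroups of order $p$ lie in cyclic groups whose orders are proper multiples of $m$. If $G$ is not a $p$-group, this means that $G$ contains $\Z_m^2$. If $G$ is a $p$-group, it means that $G$ contains $\Z_{pm}^2$.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item Mixed actions are indispensable in Theorems~\ref{THMI} and~\ref{THMII}. If a group with a unique minimal normal subgroup acts freely and diagonally, then it acts faithfully on one of the curves. If the quotient is rigid, the group is therefore generated by two elements. Thus an extraspecial group of order $5^5$, or the central product of sufficiently many copies of $\SL_2(7)$ with all centers identified, is a higher Beauville group which occurs for no diagonal action in any dimension.
\item We have not classified all higher Beauville groups. For an arbitrary finite group, Theorems~\ref{largeprimes} and~\ref{smallprimes} decide every element of prime order, apart from elements of order $2$ and $3$ which survive in the largest solvable quotient. For these we have no structural criterion in general. We also do not determine the least dimension in which a given group occurs.
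\end{enumerate}
\end{remark}

\end{document}
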